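\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\nrm}[1]{\Vert#1\Vert}
\newcommand{\one}{\mathbf 1}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\X}{\mathcal X}

\begin{document}

\title{On the minimal rate of vortex stretching for axisymmetric Euler flows without swirl}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{76B47, 35Q31}
\keywords{Vortex stretching; axisymmetric flows without swirl; anti-parallel vortex rings; generic global existence}

\begin{abstract}
For axisymmetric Euler flows without swirl, Lim and Jeong bounded the growth of the vorticity maximum by $t^{4/3}$, a rate now known to be attained. We lower the exponent from $4/3$ to $1$ on a dense set of data: after a suitable set of arbitrarily small volume is deleted from any initial vorticity in their class, the growth is at most $t(\log t)^{1/2}\log\log t$. The exponent $1$ is optimal, since we also prove that every anti-parallel vortex patch grows at least linearly at all large times. The proofs work in every dimension $d\ge3$. In particular, Baire generic data give global solutions even when $d\ge7$.
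\end{abstract}

\maketitle

\section{Introduction}

This paper is about how slowly, and for how many initial data, vortex stretching can act in an axisymmetric Euler flow without swirl. In cylindrical coordinates on $\R^3$, such a flow has velocity $u=u^r(t,r,z)e^r+u^z(t,r,z)e^z$. Its vorticity is azimuthal and is described by the scalar $\omega=\partial_ru^z-\partial_zu^r$, which solves
\begin{equation}\label{eq:euler}
\partial_t\omega+u\cdot\nabla\omega=\frac{u^r}{r}\,\omega .
\end{equation}
Equivalently, the relative vorticity $\xi=\omega/r$ is transported. If $R(t)$ is the largest value of $r$ on the essential support of $\omega(t)$, then
\begin{equation}\label{eq:omegaR}
\nrm{\omega(t)}_{L^\infty}\le\nrm{\xi_0}_{L^\infty}R(t).
\end{equation}
We call an axisymmetric datum \emph{admissible} if $\xi_0$ is bounded and compactly supported. For such data, Lim and Jeong \cite[Theorem 1.1]{LJ} proved that
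\begin{equation}\label{eq:LJ}
\nrm{\omega(t)}_{L^\infty}\le A(\omega_0)(1+|t|)^{4/3}.
\end{equation}
Del Pino, Juneman, Musso and Wei \cite{DJMW} recently constructed a solution growing at this rate, so no smaller exponent works for all data.

\subsection{Main results}

Our first theorem replaces $4/3$ by $1$, up to a logarithm, after an arbitrarily small change of the datum. Put
\[
\ell(t)=\big(\log(20+|t|)\big)^{1/2}\log\log(20+|t|).
\]

\begin{theorem}\label{thm:upper}
Let $\omega_0$ be admissible and supported in $\{|x|\le R_0\}$, and let $\delta>0$. There is an open axisymmetric set $U\subset\R^3$ of volume $|U|\le\delta$ such that the solution of \eqref{eq:euler} with initial vorticity $\omega_0\one_{\R^3\setminus U}$ satisfies
\begin{equation}\label{eq:upper}
\nrm{\omega(t)}_{L^\infty}\le\nrm{\xi_0}_{L^\infty}\Big(R_0+1+C\delta^{-1/2}\nrm{\omega_0}_{L^{6/5}}(1+|t|)\,\ell(t)\Big)\quad\text{for all } t\in\R,
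\end{equation}
where $C$ is an absolute constant. If $\omega_0$ is odd in $z$, then $U$ can be taken symmetric in $z$.
\end{theorem}

An admissible datum is \emph{anti-parallel} if it is nonzero, odd in $z$, and nonnegative on $\Pi_+=\{(r,z):r>0,\ z>0\}$. It is a \emph{patch} if $|\xi_0|$ takes only the values $0$ and $1$; no regularity of the boundary is required. For patches, \eqref{eq:omegaR} is an equality. When $\delta$ is small, the deletion in Theorem \ref{thm:upper} turns an anti-parallel patch into another one. The next result therefore shows that the exponent in \eqref{eq:upper} cannot be lowered.

\begin{theorem}\label{thm:lower}
For every anti-parallel datum,
\begin{equation}\label{eq:lower}
\liminf_{t\to\infty}\frac{R(t)}{t}\ \ge\ \frac{\iint_{\Pi_+}r|u_0|^2\,drdz}{\iint_{\Pi_+}\Phi\,\omega_0\,drdz}>0,\qquad \Phi(r,z)=\int_0^z\sqrt{r^2+s^2}\,ds.
\end{equation}
In particular, every anti-parallel patch satisfies $\nrm{\omega(t)}_{L^\infty}\ge ct$ for some $c>0$ and all large $t$.
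\end{theorem}

Along a sequence of times, the factor $\ell(t)$ can be replaced by any divergent function, and the resulting bound is generic. Fix $R_0>0$ and let $\X$ be one of the following spaces of relative vorticities:
\begin{itemize}
\item[(a)] all axisymmetric $\xi_0$ supported in $\{|x|\le R_0\}$ with $|\xi_0|\le1$;
\item[(b)] the elements of (a) that are odd in $z$ and nonnegative on $\Pi_+$;
\item[(c)] the patches in (a), or the patches in (b).
\end{itemize}
Each is a complete metric space under the $L^1$ distance.

\begin{theorem}\label{thm:generic}
Let $g$ be a positive function with $g(t)\to\infty$ as $t\to\infty$. For all $\xi_0$ in a dense $G_\delta$ subset of $\X$,
\begin{equation}\label{eq:generic}
\liminf_{t\to\infty}\frac{R(t)}{t\,g(t)}=0 .
\end{equation}
\end{theorem}

Thus the data with $\nrm{\omega(t)}_{L^\infty}\sim t^{4/3}$ form a meager set, even among anti-parallel patches. Theorem \ref{thm:generic} also shows that the rate $t$ in Theorem \ref{thm:lower} cannot be improved by any factor tending to infinity.

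\begin{remark}
The perturbation $\omega_0\one_U$ is small in $L^p$ for every $p<\infty$. If $\omega_0$ is only bounded and compactly supported, one may first delete a thin tube around the axis and then apply Theorem \ref{thm:upper}. So the rate $t\,\ell(t)$ is also reached near such data, with no hypothesis on $\omega_0/r$.
\end{remark}

\begin{remark}
We have not been able to remove the factor $\ell(t)$ from \eqref{eq:upper}, and we do not know an anti-parallel patch with $R(t)\le C(1+t)$ for all $t\ge0$. We also have no control of the boundary of $U$. The modified data are in general discontinuous, and it remains open whether smooth anti-parallel data can grow this slowly.
\end{remark}

\subsection{Wellposedness and earlier growth bounds}

Global regularity for \eqref{eq:euler} is due to Ukhovskii and Yudovich \cite{UY}. Danchin \cite{Dan} proved global existence and uniqueness without any differentiability, in a class that contains all admissible data.

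The exponent $4/3$ was predicted by Childress \cite{Ch}. After \cite{LJ}, the bound \eqref{eq:LJ} was extended to data without compact support by Shao, Wei and Zhang \cite{SWZ} and by Egamberganov and Yao \cite{EY}. Egamberganov \cite{Eg} treated unbounded relative vorticity.

Lower bounds are known for anti-parallel data. For patches, growth of order $t^{1/15-}$, $t^{3/8-}$ and $t^{1/2-}$ was obtained in \cite{CJ}, \cite{GMT} and \cite{EY}, respectively. The closest result to Theorem \ref{thm:lower} is that of Cao, Fan and Qin \cite{CFQ}. They prove $R(t)\gg t^{3/4}(\log t)^{-5/4}$ at all large times, and $R(t)\ge c_\eta t$ on a proportion $1-\eta$ of every large dyadic interval. Theorem \ref{thm:lower} removes the exceptional times.

Together with \eqref{eq:LJ}, Theorem \ref{thm:lower} gives
\[
ct\le\nrm{\omega(t)}_{L^\infty}\le Ct^{4/3}\qquad\text{for large }t
\]
for every anti-parallel patch. The upper exponent is attained by \cite{DJMW}, and the lower one by Theorem \ref{thm:upper}.

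\subsection{The eroding dipole and its instability}

In the model of Childress, Gilbert and Valiant \cite{CGV}, realized in \cite{DJMW}, two colliding rings form a dipole that keeps its energy and sheds its volume. A dipole of volume $V$ and speed $W$ has energy of order $VW^2$. The laws $V\sim t^{-2/3}$ and $W\sim t^{1/3}$ then give $R\sim t^{4/3}$.

The following heuristic motivates Theorem \ref{thm:upper} and is not used in its proof. Suppose the dipole traps an irrotational core of volume $\delta$. It cannot shed this core without losing the vorticity around it, so its speed should saturate near $\delta^{-1/2}$. Theorem \ref{thm:upper} confirms that the solution of \cite{DJMW} is unstable under small deletions, and the same power of $\delta$ appears in \eqref{eq:upper}.

\subsection{Fast particles and slow fronts: the proof strategy}

\subsubsection{The upper bound}
By conservation of energy and volume, the particles that travel farther than $T\delta^{-1/2}$ in time $T$ have total volume $O(\delta)$. One would like to erase their vorticity. But doing so changes the flow, and other particles may become fast. We therefore look for a set that is deleted \emph{self-consistently}: it consists of exactly those particles that cross a prescribed barrier in the flow generated by the remaining vorticity. Schauder's theorem provides such a set, and the energy bound is applied only at the fixed point. We test the barrier at finitely many times in each bounded interval. This makes the sharp cutoff continuous, because the preimage of a sphere under a volume-preserving map is a null set. The factor $\ell$ comes from summing the deleted volumes over dyadic times. We do not know of an earlier use of this device for the Euler equations.

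Theorem \ref{thm:generic} then follows by a standard category argument; see \cite{AS,Gal} for recent arguments of this kind for planar flows.

\subsubsection{The lower bound}
We use the decreasing vertical moment of \cite{CJ,GMT} and the decreasing moment with weight $\Phi$, which was discovered in \cite{CFQ} for $d=3$. The use of a compactly supported virial multiplier together with an exterior velocity estimate also follows \cite{CFQ}. The new ingredient is that vorticity cannot come back from large radii. We obtain this by localizing the increasing radial moment of \cite{CJ,EY}, in the spirit of the almost monotonicity formulas of Martel and Merle \cite{MM}. A bound on $R$ at one time $T$ then confines the flow on all of $[0,T]$.

\subsection{Growth rates in higher dimensions}

In $\R^d$, write $x=(x',z)$ and $r=|x'|$. The equation becomes
\begin{equation}\label{eq:eulerd}
\partial_t\omega+u\cdot\nabla\omega=(d-2)\frac{u^r}{r}\,\omega ,
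\end{equation}
and $\xi=r^{2-d}\omega$ is transported, so that $\nrm{\omega(t)}_{L^\infty}\le\nrm{\xi_0}_{L^\infty}R(t)^{d-2}$. Admissible data, anti-parallel data, patches and the spaces $\X$ are defined in terms of this $\xi_0$.

Admissible data give global solutions when $d\le6$; see \cite{CJL,LJ,SWZ}. The bounds of \cite{LJ} are $R(t)\lesssim(1+|t|)^{4/(6-d)}$ for $d\le5$, and exponential for $d=6$. For $d\ge7$, global existence is known for single-signed vorticity \cite{Lim} and, as far as we know, is open in general. Our growth rates for $R$ do not depend on the dimension.

\begin{theorem}\label{thm:highd}
Let $d\ge3$.
\begin{itemize}
\item[(i)] Let $\omega_0$ be admissible and supported in $\{|x|\le R_0\}$, and let $\delta>0$. There is an open axisymmetric set $U$ with $|U|\le\delta$, symmetric in $z$ if $\omega_0$ is odd, such that the solution of \eqref{eq:eulerd} with datum $\omega_0\one_{\R^d\setminus U}$ is global and, for all $t\in\R$, is supported in
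\[
\Big\{|x|\le R_0+1+C_d\,\delta^{-1/2}\nrm{\omega_0}_{L^{2d/(d+2)}}(1+|t|)\,\ell(t)\Big\}.
\]
\item[(ii)] Every anti-parallel solution that exists for all $t\ge0$ satisfies
\[
\liminf_{t\to\infty}\frac{R(t)}{t}\ge\frac{\iint_{\Pi_+}r^{d-2}|u_0|^2\,drdz}{\iint_{\Pi_+}\Phi\,\omega_0\,drdz},\qquad \Phi(r,z)=\int_0^z(r^2+s^2)^{(d-2)/2}ds .
\]
\item[(iii)] Let $g$ be as in Theorem \ref{thm:generic}. For all $\xi_0$ in a dense $G_\delta$ subset of $\X$, the solution is global and satisfies \eqref{eq:generic}.
\end{itemize}
\end{theorem}

Theorems \ref{thm:upper}--\ref{thm:generic} follow from the case $d=3$ of Theorem \ref{thm:highd}, so we work in $\R^d$ from now on.

\subsection{Organization of the paper}
In \S\ref{sec:prelim} we fix notation, prove two velocity estimates and introduce a truncated equation. The fixed point argument is in \S\ref{sec:key}. Parts (i) and (iii) of Theorem \ref{thm:highd} are deduced in \S\ref{sec:rate}, and part (ii) is proved in \S\ref{sec:lower}. The appendix treats the wellposedness of the truncated equation.

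\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}
\begin{itemize}
\item We set $k=d-2\ge1$ and $\varrho=|x|=(r^2+z^2)^{1/2}$. We write $B_\rho$ for the \emph{closed} ball $\{|x|\le\rho\}$.
\item Axisymmetric means invariant under $O(d-1)$ acting on $x'$. We identify axisymmetric functions and sets with functions and sets in the $(r,z)$ variables.
\item The symbol $\iint$ denotes integration with respect to $drdz$ over $\Pi_+$, or over the indicated part of $\Pi_+$. Lebesgue norms and the volume $|\cdot|$ refer to $\R^d$.
\item We fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$.
\item Constants $C$ depend only on $d$, unless a subscript or the text indicates otherwise.
\end{itemize}

\subsection{Axisymmetric Biot--Savart law}

Let $m(x)=r^ke^r=|x'|^{k-1}(x',0)$, which is a $C^1$ vector field. For admissible $\xi$, put $\Psi=(-\Delta)^{-1}(m\xi)$. The velocity with vorticity $\omega=r^k\xi$ is
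\begin{equation}\label{eq:BS}
u[\xi]=\partial_z\Psi-(\nabla\cdot\Psi)e^z=\int_{\R^d}\K(\cdot-y)\,m(y)\,\xi(y)\,dy,\qquad \K(x)p=\frac{(x\cdot p)e^z-zp}{|\mathbb S^{d-1}|\,|x|^d}.
\end{equation}
It is continuous, lies in $W^{1,p}_{\rm loc}$ for all $p<\infty$, and is $O(|x|^{1-d})$ at infinity. The Stokes stream function $\psi=m\cdot\Psi$ is $O(r^{k+1})$ near the axis and satisfies
\begin{equation}\label{eq:psi}
r^ku^r=\partial_z\psi,\qquad r^ku^z=-\partial_r\psi,\qquad \nrm{u}_{L^2}^2=\int_{\R^d}\psi\,\xi\,dx .
\end{equation}
By the Hardy--Littlewood--Sobolev inequality, there is $C_0=C_0(d)$ such that
\begin{equation}\label{eq:HLS}
\nrm{u}_{L^2}\le C_0\nrm{\omega}_{L^{2d/(d+2)}}.
\end{equation}
Since $u$ is harmonic off the support of $\xi$, the mean value property gives
\begin{equation}\label{eq:harm}
|u(x)|\le C\rho^{-d/2}\nrm{u}_{L^2}\qquad\text{if }\operatorname{supp}\xi\subset B_\rho\text{ and }|x|\ge2\rho .
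\end{equation}
For $\xi$ odd in $z$, we write $\E[\xi]=\iint r^k|u[\xi]|^2$. This is a constant multiple of the kinetic energy.

\begin{lemma}\label{lem:odd}
Let $\xi$ be admissible and odd in $z$, with $|\xi|\le M$. Suppose that on $\Pi_+$ it vanishes outside a set $S$. Then
\begin{align}
|u[\xi](x)|&\le C\operatorname{dist}(x,S)^{-d}\iint r^kz\,|\omega|\qquad(x\in\Pi_+),\label{eq:far}\\
\E[\xi]&\le CM^{1/2}\Big(\iint r^{k+2/3}|\omega|\Big)^{3/2}.\label{eq:weighted}
\end{align}
\end{lemma}

\begin{proof}
Let $\bar y=(y',-y_d)$. By oddness, \eqref{eq:BS} is an integral over $\{y_d>0\}$ with kernel $\K(x-y)-\K(x-\bar y)$. For $x_d,y_d>0$ we have
\[
|\K(x-y)-\K(x-\bar y)|\le Cy_d|x-y|^{-d}.
\]
If $y_d\le|x-y|/4$, this follows from the mean value theorem. Otherwise we bound the two terms separately, using $|x-\bar y|\ge|x-y|$. This proves \eqref{eq:far}.

Next, \eqref{eq:psi} gives $\E=\iint r^{-k}|\nabla\psi|^2=\iint\psi\omega$. Hardy's inequality in $r$ gives $\iint r^{-k-2}\psi^2\le C\E$. Hence $h=r^{-k-1}\psi^2$ satisfies $\iint|\nabla h|\le C\E$. Since $h$ vanishes on both sides of $\Pi_+$,
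\[
\iint h^2\le\iint|\partial_rh|\cdot\iint|\partial_zh|\le C\E^2 .
\]
By H\"older's inequality and $|\omega|\le Mr^k$,
\[
\E\le\Big(\iint h^2\Big)^{1/4}\Big(\iint r^{2(k+1)/3}|\omega|^{4/3}\Big)^{3/4}\le C\E^{1/2}M^{1/4}\Big(\iint r^{k+2/3}|\omega|\Big)^{3/4},
\]
which is \eqref{eq:weighted}.
\end{proof}

\subsection{Solutions and the truncated equation}

A solution of \eqref{eq:eulerd} on a time interval containing $0$ is a function $\xi(t)=\xi_0\circ X(t)^{-1}$, where $X$ is the volume-preserving flow of $u[\xi(t)]$ and the support of $\xi(t)$ stays bounded on compact subintervals. These are the usual Yudovich-type solutions; for $d=3$ they are those of \cite{Dan,LJ}.

Since solutions may not be global when $d\ge7$, we truncate. Let $\lambda:\R\to[1,\infty)$ be a step function with finitely many steps on each bounded interval. The \emph{truncated equation} is obtained by replacing $m$ in \eqref{eq:BS} with
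\[
m_t(y)=\chi(|y|-\lambda(t))\,m(y).
\]

\begin{lemma}\label{lem:trunc}
Fix $\lambda$, $M$ and $R_0$. For each axisymmetric $\xi_0$ supported in $B_{R_0}$ with $|\xi_0|\le M$, the truncated equation has a unique global flow $X$ of volume-preserving homeomorphisms of $\R^d$. It has the following properties.
\begin{itemize}
\item[(i)] $X(t)$ commutes with $O(d-1)$, and with the reflection in $z$ if $\xi_0$ is odd.
\item[(ii)] For each $T$, the speed $|\partial_tX|$ is bounded on $[-T,T]\times\R^d$, uniformly in $\xi_0$.
\item[(iii)] If such data $\xi_0^n$ converge to $\xi_0$ weakly in $L^2$, then their flows converge to $X$ uniformly on $[-T,T]\times\R^d$, for each $T$.
\item[(iv)] If $\xi(t)$ is supported in $B_{\lambda(t)}$ for $|t|\le T$, then $\xi$ solves \eqref{eq:eulerd} on $[-T,T]$ and $\nrm{u(t)}_{L^2}$ is constant there.
\end{itemize}
\end{lemma}

The proof is in Appendix \ref{app}. Taking $\lambda$ large shows that solutions of \eqref{eq:eulerd} are unique, conserve energy and preserve the anti-parallel condition.

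\section{Proof of the main results}

\subsection{The self-consistent deletion}\label{sec:key}

The next proposition is the main step towards the upper bounds.

\begin{proposition}\label{prop:key}
Let $\xi_0\ne0$ be admissible and supported in $B=B_{R_0}$. Let $0<T_0<T_1<\cdots$ tend to infinity, and let $\delta_j>0$ be summable. Put
\[
\Lambda=C_0\nrm{\omega_0}_{L^{2d/(d+2)}},\qquad \rho_j=R_0+2\Lambda T_j\,\delta_j^{-1/2}.
\]
There is a compact axisymmetric set $F\subset B$ with $|B\setminus F|\le\sum_j\delta_j$ such that the solution with datum $\one_F\xi_0$ is global, and its flow satisfies
\begin{equation}\label{eq:barrier}
|X(t,a)|\le\rho_j+1\qquad\text{for all } j\ge0,\ |t|\le T_j,\ a\in F .
\end{equation}
If $\xi_0$ is odd in $z$, then $F$ can be taken symmetric in $z$.
\end{proposition}

\begin{proof}
Set $\lambda(t)=\rho_j+1$, where $j$ is the least index with $|t|\le T_j$. Let $\mathcal C\subset L^2(B)$ be the set of axisymmetric functions $\theta$ with $0\le\theta\le1$, required to be even in $z$ if $\xi_0$ is odd. It is convex and weakly compact. For $\theta\in\mathcal C$, let $X_\theta$ be the flow of the truncated equation with datum $\theta\xi_0$.

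\medskip
\noindent\textbf{Testing the barrier.}
By Lemma \ref{lem:trunc}(ii), there is $V_j>0$ such that $|\partial_tX_\theta|\le V_j$ for $|t|\le T_j$ and all $\theta\in\mathcal C$. Choose a finite set $\mathcal D_j\subset[-T_j,T_j]$ that comes within $1/V_j$ of every point of this interval, and define
\[
F_j(\theta)=\{a\in B:\ |X_\theta(t,a)|\le\rho_j\ \text{ for all }t\in\mathcal D_j\}.
\]
This set is compact, and $\one_{F_j(\theta)}\in\mathcal C$ by Lemma \ref{lem:trunc}(i). By the choice of $\mathcal D_j$,
\begin{equation}\label{eq:between}
|X_\theta(t,a)|\le\rho_j+1\qquad\text{for } a\in F_j(\theta),\ |t|\le T_j .
\end{equation}
We claim that
\begin{equation}\label{eq:cont}
\theta_n\rightharpoonup\theta\ \text{ in }\mathcal C\quad\Longrightarrow\quad|F_j(\theta_n)\,\triangle\,F_j(\theta)|\to0 .
\end{equation}
Indeed, $X_{\theta_n}\to X_\theta$ by Lemma \ref{lem:trunc}(iii). So the indicator functions converge at every point outside $\bigcup_{t\in\mathcal D_j}X_\theta(t)^{-1}(\partial B_{\rho_j})$. This set is null because $X_\theta(t)$ preserves volume, and \eqref{eq:cont} follows by dominated convergence.

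\medskip
\noindent\textbf{A fixed point on a finite time interval.}
For $n\ge0$, define $\mathcal T_n:\mathcal C\to\mathcal C$ by
\[
\mathcal T_n\theta=\one_{F_0(\theta)\cap\cdots\cap F_n(\theta)} .
\]
By \eqref{eq:cont}, $\mathcal T_n$ sends weakly convergent sequences to strongly convergent ones. It is therefore continuous and has relatively compact image in $L^2(B)$. By Schauder's theorem it has a fixed point $\theta_n$.

By \eqref{eq:between}, the truncated solution with datum $\theta_n\xi_0$ is supported in $B_{\lambda(t)}$ for $|t|\le T_n$. Lemma \ref{lem:trunc}(iv) shows that it solves \eqref{eq:eulerd} on this interval. Its velocity $u_n$ obeys $\nrm{u_n(t)}_{L^2}=\nrm{u_n(0)}_{L^2}\le\Lambda$, by \eqref{eq:HLS} and $0\le\theta_n\le1$.

\medskip
\noindent\textbf{Volume of the deleted set.}
For $j\le n$, consider the length of the trajectory of $a\in B$,
\[
s_j(a)=\int_{-T_j}^{T_j}|u_n(t,X_{\theta_n}(t,a))|\,dt .
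\]
Minkowski's inequality and volume preservation give $\nrm{s_j}_{L^2(B)}\le2\Lambda T_j$. If $a\in B\setminus F_j(\theta_n)$, then $s_j(a)>\rho_j-R_0$. Hence, by Chebyshev's inequality,
\begin{equation}\label{eq:cost}
|B\setminus F_j(\theta_n)|\le\frac{4\Lambda^2T_j^2}{(\rho_j-R_0)^2}=\delta_j\qquad(j\le n).
\end{equation}

\medskip
\noindent\textbf{Conclusion.}
Pass to a subsequence along which $\theta_n\rightharpoonup\theta\in\mathcal C$, and put $F=\bigcap_{j\ge0}F_j(\theta)$. By \eqref{eq:cont} and \eqref{eq:cost}, $|B\setminus F_j(\theta)|\le\delta_j$ for every $j$. Thus $|B\setminus F|\le\sum_j\delta_j$. Moreover, for $n\ge J$,
\[
\nrm{\theta_n-\one_F}_{L^1}\le\sum_{j\le J}|F_j(\theta_n)\,\triangle\,F_j(\theta)|+2\sum_{j>J}\delta_j .
\]
Letting $n\to\infty$ and then $J\to\infty$, we find $\theta=\one_F$. Now \eqref{eq:between} gives \eqref{eq:barrier} for $X=X_\theta$. By Lemma \ref{lem:trunc}(iv), the truncated solution with datum $\one_F\xi_0$ solves \eqref{eq:eulerd} for all time.
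\end{proof}

\subsection{Rate of vortex stretching}\label{sec:rate}

\begin{proof}[Proof of Theorem \ref{thm:highd}\textup{(i)}]
We may assume $\omega_0\neq0$. Apply Proposition \ref{prop:key} with
\[
T_j=2^j,\qquad \delta_j=\frac{c\,\delta}{(j+2)\log^2(j+2)},
\]
where the absolute constant $c$ is chosen so that $\sum_j\delta_j=\delta$. Let $U=\{|x|<R_0\}\setminus F$. Given $t$, take the least $j\ge0$ with $|t|\le2^j$. Then $2^j\le2(1+|t|)$ and $(j+2)^{1/2}\log(j+2)\le C\ell(t)$. The claim follows from \eqref{eq:barrier}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:highd}\textup{(iii)}]
For $n\ge1$, let $G_n$ be the set of $\xi_0\in\X$ for which there is $T\ge n$ such that the solution exists on $[-T,T]$ and
\begin{equation}\label{eq:Gn}
\max_{|t|\le T}\ \max_{a\in B_{R_0}}|X(t,a)|<\frac{T\,g(T)}{n}.
\end{equation}
Every element of $\bigcap_nG_n$ gives a global solution satisfying \eqref{eq:generic}. By Baire's theorem, it suffices to show that each $G_n$ is open and dense.

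Let $\xi_0\in G_n$, with $T$ as above, and truncate at the constant radius $\lambda=1+Tg(T)/n$. The truncated flow of $\xi_0$ is its true flow on $[-T,T]$. By Lemma \ref{lem:trunc}(iii), the truncated flows of all nearby data also satisfy \eqref{eq:Gn}. By Lemma \ref{lem:trunc}(iv), these are true flows. So $G_n$ is open.

For density, note that $0\in G_n$, and let $\xi_0\in\X\setminus\{0\}$, $\delta>0$ and $T\ge n$. Apply Proposition \ref{prop:key} with $T_j=2^jT$ and $\delta_j=2^{-j-1}\delta$. The datum $\one_F\xi_0$ belongs to $\X$ and is within distance $\delta$ of $\xi_0$. For $|t|\le T$, its vorticity is supported in $B_\rho$, where
\[
\rho=R_0+1+3\Lambda T\delta^{-1/2}.
\]
By \eqref{eq:harm}, the speed outside $B_{2\rho}$ is at most $C\Lambda$. Hence the left side of \eqref{eq:Gn} is at most $2\rho+C\Lambda T\le C'T$, with $C'$ independent of $T$. Choosing $T$ so large that $g(T)>nC'$, we obtain $\one_F\xi_0\in G_n$.
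\end{proof}

\subsection{The linear lower bound}\label{sec:lower}

In this section $\omega$ is an anti-parallel solution defined for all $t\ge0$. We write
\[
v=u^r,\qquad w=u^z,\qquad M=\nrm{\xi_0}_{L^\infty},\qquad E=\E[\xi_0]>0 .
\]
Note that $\omega\ge0$ on $\Pi_+$, that $v=0$ on the axis, and that $w=0$ on $\{z=0\}$.

\subsubsection{Moment identities}
For a function $\phi(r,z)$, define
\[
Q_\phi=\Big(\phi_{zz}-\phi_{rr}+\frac kr\phi_r\Big)vw+\phi_{rz}(v^2-w^2)-\frac kr\phi_zv^2 .
\]

\begin{lemma}\label{lem:id}
Let $\phi$ be $C^2$ on $\{r>0,\ z\ge0\}$, with $|\nabla\phi|\le C_\phi(1+\varrho)^k$ and with $\phi_z$ continuous up to the axis. Suppose that $Q_\phi$ is integrable or nonpositive on $\Pi_+$. Then
\begin{equation}\label{eq:id}
\frac d{dt}\iint\phi\,\omega=\iint Q_\phi+\frac12\int_0^\infty(\phi_rv^2)(r,0)\,dr-\frac12\int_0^\infty(\phi_zw^2)(0,z)\,dz .
\end{equation}
\end{lemma}

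\begin{proof}
The measure $\omega\,drdz$ is transported by the flow, so the left side equals $\iint\omega(v\phi_r+w\phi_z)$. From $\omega=w_r-v_z$ and $v_r+kv/r+w_z=0$ we get
\[
\omega v=(vw)_r+\tfrac12(w^2-v^2)_z+\frac kr\,vw,\qquad
\omega w=\tfrac12(w^2-v^2)_r-(vw)_z-\frac kr\,v^2 .
\]
Integrate by parts on $\{r>\epsilon,\ z>0,\ \varrho<1/\epsilon\}$ and let $\epsilon\to0$. Since $|u|=O(\varrho^{-k-1})$, the arc contributes $O(\epsilon^{k+1})$. The two straight sides give the boundary terms in \eqref{eq:id}, by dominated convergence and the boundary values of $v$ and $w$. The interior term converges by dominated or monotone convergence.
\end{proof}

Recall that $\Phi=\int_0^z(r^2+s^2)^{k/2}ds$, so that
\begin{equation}\label{eq:Phi}
\Phi\ge r^kz,\qquad \Phi\ge\frac{z^{k+1}}{k+1},\qquad|\nabla\Phi|\le C\varrho^k .
\end{equation}
Put $N=\iint\Phi\,\omega_0$ and $q=r^{-1}\varrho^{k-2}(zv-rw)^2$. Writing $rw=zv-(zv-rw)$ and using $r\le\varrho$, we obtain
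\begin{equation}\label{eq:w}
r^kw^2\le2\varrho\,q+2r^{k-2}z^2v^2 .
\end{equation}

\begin{lemma}\label{lem:mono}
For all $t\ge0$ and $L>0$,
\[
\iint\Phi\,\omega(t)\le N,\qquad\int_0^\infty\!\!\iint q\,dt<\infty,\qquad\int_0^\infty\!\!\iint_{\varrho\le L}r^k|u|^2\,dt<\infty .
\]
\end{lemma}

\begin{proof}
The function $\Phi_z=\varrho^k$ is annihilated by $\partial_r^2-\frac kr\partial_r+\partial_z^2$. So is $\Phi$, because $\Phi=\Phi_{zz}=0$ on $\{z=0\}$. The coefficient of $vw$ in $Q_\Phi$ is therefore $2\Phi_{zz}=2kz\varrho^{k-2}$. Together with $\Phi_{rz}=kr\varrho^{k-2}$, this gives $Q_\Phi=-kq$. In \eqref{eq:id}, the first boundary term vanishes and the second is nonpositive. Since $\iint\Phi\,\omega\ge0$, the first two assertions follow.

The same argument with $\phi=z$, for which $Q_\phi=-kv^2/r$, gives $\int_0^\infty\iint r^{-1}v^2\,dt<\infty$. On $\{\varrho\le L\}$, \eqref{eq:w} implies $r^k|u|^2\le2Lq+3L^{k+1}r^{-1}v^2$. This proves the last assertion.
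\end{proof}

\subsubsection{Linear escape at all large times}

\begin{proof}[Proof of Theorem \ref{thm:highd}\textup{(ii)}]
Let $\sigma>0$, and suppose that $R(T)\le\sigma T$ along a sequence $T\to\infty$. We must show that $\sigma N\ge E$. Fix $\eta\in(0,1/2)$, $L>0$ and $t_0>0$. Take $T>t_0$ in the sequence and put $\rho=\sigma T$.

\medskip
\noindent\textbf{Vorticity does not return.}
Let
\[
f(r)=\int_0^rs^k\Big[1-\chi\Big(\frac{s-\rho}{\eta\rho}\Big)\Big]ds,\qquad H(t)=\iint f\,\omega(t).
\]
Then $f=0$ for $r\le\rho$, and $f\ge c_\eta r^{k+1}$ for $r\ge(1+2\eta)\rho$. We have
\[
Q_f=-r^k\,\partial_r(r^{-k}f')\,vw,\qquad |Q_f|\le C_\eta\,\rho^{-1}r^k|u|^2 .
\]
Since $f'\ge0$, \eqref{eq:id} gives $H'\ge-C_\eta E/\rho$. But $H(T)=0$, because $R(T)\le\rho$. Therefore
\begin{equation}\label{eq:H}
H(t)\le C_\eta E/\sigma\qquad\text{for all }t\in[0,T].
\end{equation}

\medskip
\noindent\textbf{The energy lies in a thin wedge.}
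Define the following subsets of $\Pi_+$:
\[
S=\{z\le\eta r,\ \varrho\le(1+3\eta)\rho\}\cup\{\varrho\le L\},\qquad W=\{z\le2\eta r,\ \varrho\le(1+4\eta)\rho\}.
\]
For $t\in[0,T]$, split $\xi(t)=\xi_1+\xi_2$ into odd functions, with $\xi_1=\xi(t)\one_S$ on $\Pi_+$.

A point outside $S$ has $\varrho>L$. It also satisfies either $z>\eta r$, or $z\le\eta r$ and $r\ge(1+2\eta)\rho$. In both cases $\varrho^{k+1}\le C_\eta(\Phi+f)$, by \eqref{eq:Phi}. Lemma \ref{lem:mono} and \eqref{eq:H} give
\[
\iint_{\Pi_+\setminus S}r^{k+2/3}\omega\le C_\eta L^{-1/3}(N+E/\sigma),
\]
so $\E[\xi_2]$ is controlled by \eqref{eq:weighted}.

If $x\notin W$ and $|x|>2L$, then $\operatorname{dist}(x,S)\ge c_\eta|x|$. By \eqref{eq:far}, \eqref{eq:Phi} and Lemma \ref{lem:mono}, $|u[\xi_1](x)|\le C_\eta N|x|^{-d}$ at such points. Adding the two contributions, we get
\begin{equation}\label{eq:outside}
\iint_{\Pi_+\setminus W}r^k|u|^2\le\epsilon(L)+\iint_{\varrho\le2L}r^k|u|^2\qquad(0\le t\le T),
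\end{equation}
where
\[
\epsilon(L)=C_\eta\big[M^{1/2}L^{-1/2}(N+E/\sigma)^{3/2}+N^2L^{-d}\big].
\]
Note that $\epsilon(L)$ does not depend on $t$ or $T$, and tends to $0$ as $L\to\infty$.

\medskip
\noindent\textbf{The virial estimate.}
Let
\[
\phi=r^{k+1}\gamma,\qquad\gamma=z\,\chi\Big(\frac{\varrho-(1+4\eta)\rho}{\eta\rho}\Big),\qquad J(t)=\iint\phi\,\omega(t).
\]
Since $0\le\phi\le(1+5\eta)\rho\,\Phi$, we have $0\le J\le(1+5\eta)\rho N$. Both boundary terms in \eqref{eq:id} vanish, and a direct computation gives
\[
r^{-k}Q_\phi=\big(r\gamma_{zz}-(k+2)\gamma_r-r\gamma_{rr}\big)vw+\big((k+1)\gamma_z+r\gamma_{rz}\big)(v^2-w^2)-k\gamma_zv^2 .
\]
As $|\nabla\gamma|+\varrho|\nabla^2\gamma|\le C_\eta$, we have $|Q_\phi|\le C_\eta r^k|u|^2$ everywhere. On $W$ we have $\gamma=z$, so
\[
Q_\phi=r^k|u|^2-(k+2)r^kw^2 .
\]
Also on $W$, \eqref{eq:w} gives $r^kw^2\le6\rho\,q+8\eta^2r^kv^2$. Consequently
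\[
J'\ge\big(1-8(k+2)\eta^2\big)E-6(k+2)\rho\iint q-C_\eta\iint_{\Pi_+\setminus W}r^k|u|^2 .
\]

\medskip
\noindent\textbf{Conclusion.}
Insert \eqref{eq:outside}, integrate over $[t_0,T]$ and divide by $T$. Let $T\to\infty$ along the sequence. By Lemma \ref{lem:mono}, the term on $\{\varrho\le2L\}$ disappears, and we are left with
\[
(1+5\eta)\sigma N\ge\big(1-8(k+2)\eta^2\big)E-6(k+2)\sigma\int_{t_0}^\infty\!\!\iint q\,dt-C_\eta\,\epsilon(L).
\]
Let $L\to\infty$, then $t_0\to\infty$, and finally $\eta\to0$. This gives $\sigma N\ge E$.
\end{proof}

\appendix

\section{Wellposedness of the truncated equation}\label{app}

We follow the classical Lagrangian treatment of bounded vorticity; see \cite[Chapter 2]{MP}.

\begin{proof}[Proof of Lemma \ref{lem:trunc}]
We work on $[0,T]$; negative times are treated in the same way. Constants may depend on $T$, $\lambda$, $M$ and $R_0$. Write $B=B_{R_0}$ and $\mu(s)=s(1+\log^+(1/s))$.

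For a volume-preserving homeomorphism $Y$ of $\R^d$ and a function $\zeta$ on $B$ with $|\zeta|\le2M$, put
\[
u_t[\zeta,Y](x)=\int_B\K(x-Y(b))\,m_t(Y(b))\,\zeta(b)\,db .
\]
This field is divergence free. It is bounded by $C(1+|x|)^{1-d}$, because $m_t$ is bounded and compactly supported. We claim that
\begin{equation}\label{eq:loglip}
|u_t[\zeta,Y](x)-u_t[\zeta,\tilde Y](\tilde x)|\le C\mu(s),\qquad s=|x-\tilde x|+\nrm{Y-\tilde Y}_{L^\infty}.
\end{equation}
Where $|x-Y(b)|\le2s$, we also have $|\tilde x-\tilde Y(b)|\le3s$. By volume preservation, this region contributes at most $Cs$ to each of the two integrals. Elsewhere, since $m_t$ is Lipschitz, the integrands differ by at most
\[
Cs\big(|x-Y(b)|^{-d}+|x-Y(b)|^{1-d}\big).
\]
The integral of this over $\{b\in B:|x-Y(b)|>2s\}$ is at most $C\mu(s)$. This proves \eqref{eq:loglip}. In particular, the fields $u_t[\zeta,Y(t)]$ are log-Lipschitz and generate flows of volume-preserving homeomorphisms.

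\medskip
\noindent\textbf{Existence.}
Let $X^0(t)$ be the identity, and let $X^{n+1}$ be the flow of $u_t[\xi_0,X^n(t)]$. By \eqref{eq:loglip}, the bounded functions $e_n(t)=\sup_{i,j\ge n}\nrm{X^i(t)-X^j(t)}_{L^\infty}$ satisfy
\[
e_{n+1}(t)\le C\int_0^t\mu(2e_n(\tau))\,d\tau .
\]
Their decreasing limit vanishes by Osgood's lemma. Hence the flows and, by \eqref{eq:loglip}, the velocities converge uniformly. The limit $X$ is the flow of $u_t[\xi_0,X(t)]$. The iterates have properties (i) and (ii), so $X$ has them too.

\medskip
\noindent\textbf{Uniqueness and continuity.}
Let $X_n$ be a flow for the datum $\xi_0^n$, and let $\tilde e_n(t)=\nrm{X_n(t)-X(t)}_{L^\infty}$. By \eqref{eq:loglip},
\[
\tilde e_n(t)\le C\int_0^t\mu(2\tilde e_n(\tau))\,d\tau+\int_0^T\nrm{u_\tau[\xi_0^n-\xi_0,X(\tau)]}_{L^\infty}\,d\tau .
\]
Taking $\xi_0^n=\xi_0$ gives uniqueness. Now let $\xi_0^n\rightharpoonup\xi_0$. These data are uniformly bounded, so the convergence is also weak-$*$ in $L^\infty$. For fixed $\tau$ and $x$, the kernel defining $u_\tau[\,\cdot\,,X(\tau)](x)$ lies in $L^1(B)$. Thus $u_\tau[\xi_0^n-\xi_0,X(\tau)]\to0$ pointwise. The convergence is uniform, by equicontinuity and uniform decay. The last integral therefore tends to $0$ by dominated convergence, and Osgood's lemma gives (iii).

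\medskip
\noindent\textbf{Energy.}
Under the hypothesis of (iv), $m_t\xi(t)=m\xi(t)$, so $\xi$ solves \eqref{eq:eulerd}. By \eqref{eq:psi},
\[
\nrm{u(t)}_{L^2}^2=\int_B\int_BG(X(t,a),X(t,b))\,\xi_0(a)\xi_0(b)\,da\,db,\qquad G(x,y)=c_d\frac{m(x)\cdot m(y)}{|x-y|^{d-2}} .
\]
Since $\nabla G$ is locally integrable, we may differentiate in time by first replacing $|x-y|$ with $(|x-y|^2+\epsilon^2)^{1/2}$ and then letting $\epsilon\to0$. The derivative is $2\int\xi\,u\cdot\nabla\psi\,dx$, which vanishes by \eqref{eq:psi}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} T. Alazard and A. R. Said, \emph{Generic small-scale creation in the two-dimensional Euler equation}, arXiv:2603.13079.

\bibitem{CFQ} D. Cao, J. Fan and G. Qin, \emph{Linear growth of the vorticity maximum for axisymmetric Euler flows without swirl}, arXiv:2511.03171.

\bibitem{Ch} S. Childress, \emph{Growth of anti-parallel vorticity in Euler flows}, Phys. D \textbf{237} (2008), 1921--1925.

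\bibitem{CGV} S. Childress, A. D. Gilbert and P. Valiant, \emph{Eroding dipoles and vorticity growth for Euler flows in $\R^3$: axisymmetric flow without swirl}, J. Fluid Mech. \textbf{805} (2016), 1--30.

\bibitem{CJ} K. Choi and I.-J. Jeong, \emph{On vortex stretching for anti-parallel axisymmetric flows}, Amer. J. Math.

\bibitem{CJL} K. Choi, I.-J. Jeong and D. Lim, \emph{Global regularity for some axisymmetric Euler flows in $\R^d$}, Proc. Amer. Math. Soc.

\bibitem{Dan} R. Danchin, \emph{Axisymmetric incompressible flows with bounded vorticity}, Russian Math. Surveys \textbf{62} (2007), 475--496.

\bibitem{DJMW} M. del Pino, R. Juneman, M. Musso and J. Wei, \emph{Colliding Euler vortex rings and optimal vorticity growth}, arXiv:2612.10609.

\bibitem{Eg} K. Egamberganov, \emph{Vorticity growth beyond bounded relative vorticity for axisymmetric Euler flows without swirl}, arXiv:2610.26559.

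\bibitem{EY} K. Egamberganov and Y. Yao, \emph{Growth estimates for axisymmetric Euler equations without swirl}, arXiv:2512.13456.

\bibitem{Gal} L. Galeati, \emph{The 2D Euler equations are well-posed for generic initial data in $L^2$}, arXiv:2604.14100.

\bibitem{GMT} S. Gustafson, E. Miller and T.-P. Tsai, \emph{Growth rates for anti-parallel vortex tube Euler flows in three and higher dimensions}, J. Math. Fluid Mech.

\bibitem{Lim} D. Lim, \emph{Global regularity of some axisymmetric, single-signed vorticity in any dimension}, Commun. Math. Sci. \textbf{23} (2025), 279--298.

\bibitem{LJ} D. Lim and I.-J. Jeong, \emph{On the optimal rate of vortex stretching for axisymmetric Euler flows without swirl}, Arch. Ration. Mech. Anal. (2025); arXiv:2409.19497.

\bibitem{MP} C. Marchioro and M. Pulvirenti, \emph{Mathematical Theory of Incompressible Nonviscous Fluids}, Springer, 1994.

\bibitem{MM} Y. Martel and F. Merle, \emph{A Liouville theorem for the critical generalized Korteweg--de Vries equation}, J. Math. Pures Appl. \textbf{79} (2000), 339--425.

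\bibitem{SWZ} F. Shao, D. Wei and Z. Zhang, \emph{Global regularity of axisymmetric Euler equations without swirl in higher dimensions}, Acta Math. Sin. (Engl. Ser.) \textbf{42} (2026), 663--679.

\bibitem{UY} M. R. Ukhovskii and V. I. Yudovich, \emph{Axially symmetric flows of ideal and viscous fluids filling the whole space}, J. Appl. Math. Mech. \textbf{32} (1968), 52--61.

\end{thebibliography}

\end{document}
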